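\documentclass[prd,aps,a4paper]{revtex4}
\usepackage{amsmath,amssymb}
\def\p{\partial}
\newcommand{\ang}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Nonlinear stability of the trumpet end-state of gravitational collapse with 1+log slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations indicate that a collapsing spherical star, evolved with the puncture gauges, ends in the stationary 1+log trumpet. We prove that this end-state is a nonlinear attractor in the continuum. For an open set of initial slices and lapses, taken after horizon formation and subject to no symmetry, the 1+log slicing exists for all time, inside and outside the star, and forms no gauge shock. It freezes exponentially fast in the matter and converges to the trumpet at the rate $1/t$ outside. We then prove a sharp inequality valid for every shift. If the conformal metric stays bounded, the coordinate size of the star relative to the horizon shrinks exponentially. If the star keeps its size, the conformal metric grows at least like $t^{4/3}$.
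\end{abstract}

\maketitle

\section{Introduction}

Many simulations of black holes owe their stability to the \emph{puncture gauges}, which combine 1+log slicing~\cite{Bona} with the Gamma-driver shift~\cite{Gamma}. In these gauges a Schwarzschild black hole settles on a stationary slice that ends in an infinite cylinder, the \emph{trumpet}~\cite{Hannam}. The rest of the initial slice drops below the resolution of the grid~\cite{Brown}.

Thierfelder, Bernuzzi, Hilditch, Br\"ugmann and Rezzolla~\cite{TBHBR} found numerically that a collapsing spherical star reaches the same trumpet. With one shift condition the matter left the grid. With another it stayed, but the evolution eventually failed. Their findings were extended, again numerically, to dust~\cite{Staley} and to rotating stars~\cite{Dietrich}.

The analytical picture is less complete. The early phase of dust collapse is known in closed form near the center~\cite{Staley}, and perturbations of the lapse near a puncture are studied in~\cite{Li}. Late-time results exist for maximal slicing~\cite{Beig,Reimann}. Garfinkle, Gundlach and Hilditch~\cite{GGH} observed that the excised 1+log trumpet attracts nearby spherical data, and proposed the escape of gauge waves as the mechanism. Without excision, however, almost all of their well-resolved evolutions formed gauge shocks.

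In this paper we prove that the trumpet is a stable end-state of collapse. To our knowledge no convergence proof for 1+log slicing in collapse has appeared. There are three difficulties. The slicing obeys a quasilinear wave equation, whose solutions can shock. Nonspherical gauge waves, which any three-dimensional code excites, can be trapped near the black hole. Finally, the equation degenerates where the lapse collapses, and this region grows without bound.

We address three questions. (i)~Can the slicing remain smooth forever, without excision or dissipation? (ii)~Does it approach the trumpet in the continuum, and how fast? (iii)~Could a better shift keep the matter on the grid? Our results concern the late stage of collapse. They do not cover the large transient before it, and the shocks of~\cite{GGH} indicate that some restriction on the data is needed.

Section~\ref{sec:setup} describes the setup, Sect.~\ref{sec:results} presents the results and Sect.~\ref{sec:concl} concludes. The estimates are proved in three appendices.

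\section{Analytical Setup}
\label{sec:setup}

We set $G=c=M=1$, where $M$ is the mass of the star. The 1+log condition is
\begin{equation}
(\p_t-\beta^i\p_i)\alpha=-2\alpha K .
\end{equation}
Following~\cite{Alc}, we read it as an equation for the function $t$ on a given spacetime. Since $n_a=-\alpha\nabla_at$ and $K=-\nabla_an^a$, it is equivalent to
\begin{equation}
\label{eq:slicing}
\nabla_a\big(\alpha e^{-\alpha/2}\nabla^at\big)=0,\qquad \alpha=(-\nabla_at\nabla^at)^{-1/2}.
\end{equation}
The shift does not appear. Equation~\eqref{eq:slicing} has the form of an irrotational fluid flow, and its linearization below parallels Moncrief's treatment of accretion~\cite{Moncrief}.

In vacuum we use the trumpet time $\tau$ defined below, the areal radius $R$, and $X^i=R\omega^i$ with $\omega\in S^2$. The gradient in $(\tau,X^i)$ is $\p\psi$. The letter $Z$ stands for $\p_\tau$ or a rotation field. We write $|\psi|_m$ for the sum of the absolute values of all derivatives of order at most $m$ along $Z$ and $\p_R$. Also $\ang{x}=(1+x^2)^{1/2}$, and $\lesssim$, $\simeq$ denote bounds up to constants.

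We use the standard local theory of quasilinear wave equations and symmetric hyperbolic systems~\cite{local}. Smooth data have a unique smooth local solution, with finite speed of propagation and with Sobolev norms controlled by those of the data. The solution continues as long as the equation stays uniformly hyperbolic and its first-order variables stay bounded in $C^1$.

The global estimates are proved here, but their methods have well-known sources. We use the red-shift and $r^p$ methods of Dafermos and Rodnianski~\cite{DR}, a Morawetz multiplier as in~\cite{Blue}, and the null condition~\cite{null}. As in~\cite{MS}, we combine decay estimates that lose derivatives with a slowly growing energy. Other quasilinear equations on black holes are treated in~\cite{quasi}.

\section{Results}
\label{sec:results}

We begin with the facts that we need about the trumpet and about the star.

\paragraph*{Trumpet spacetime.}
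The stationary solution of~\cite{Hannam} is
\begin{equation}
\label{eq:trumpet}
g=-\bar\alpha^2d\tau^2+(dR/\bar\alpha+\beta\,d\tau)^2+R^2d\omega^2,\qquad
\beta^2=\bar\alpha^2-1+\frac2R=\text{const}\,\frac{e^{\bar\alpha}}{R^4},\quad\beta>0 .
\end{equation}
Put $R=3y/[2(1-\bar\alpha^2)]$ and $\alpha_c=\sqrt{10}-3$. For the trumpet value of the constant, the last relation becomes
\begin{equation}
y^3(4-3y)=\frac{(1-\bar\alpha^2)^3e^{\bar\alpha}}{(1-\alpha_c^2)^3e^{\alpha_c}} .
\end{equation}
Each side rises to a nondegenerate maximum equal to 1 and then falls. The trumpet is the analytic branch with $dy/d\bar\alpha>0$. Thus $\bar\alpha(R)$ has positive derivative. It has a simple zero at $R_0\approx1.3124<3/2$, and it tends to 1 at infinity, where it is analytic in $1/R$. We define
\begin{equation}
\beta_0=\sqrt{2/R_0-1}\approx0.724,\qquad D=2\bar\alpha-\beta^2,\qquad V=D/R^2 .
\end{equation}
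The function $D=2-(1-\bar\alpha)^2-2/R$ has positive derivative and vanishes at the radius $R_c\approx1.54$ where $\bar\alpha=\alpha_c$. This radius is the horizon for gauge waves~\cite{GGH}. We shall see that $V$ is their centrifugal potential. The next lemma therefore excludes stable trapping, and is the key to removing spherical symmetry.

\begin{lemma}
\label{lem:V}
On $R>R_c$ the function $V$ has exactly one critical point, a nondegenerate maximum.
\end{lemma}

\emph{Proof.} Let a dot denote $d/d\ln R$ and put $a=\dot{\bar\alpha}>0$. Differentiating \eqref{eq:trumpet} gives
\begin{equation}
Da=3D-(\bar\alpha^2+6\bar\alpha-1),\qquad \dot D=2(1-\bar\alpha)a+2/R .
\end{equation}
Hence $a<3$ for $R>R_c$. Two further differentiations give
\begin{align}
H\equiv D\dot a&=6/R-(8\bar\alpha+2/R)a-2(1-\bar\alpha)a^2,\\
\dot H&=-[8\bar\alpha+2/R+4(1-\bar\alpha)a]\,\dot a-2(3-a)/R-2a^2(4-a).
\end{align}
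So $\dot H<0$ wherever $R>R_c$ and $H\ge0$. Since $H(R_c)=0$, we get $\dot a\le0$ for $R>R_c$. Then $\ddot D=-2a^2+2(1-\bar\alpha)\dot a-2/R<0$. It follows that $\ln V=\ln D-2\ln R$ has negative second derivative in $\ln R$. It tends to $-\infty$ at both ends. \hfill$\square$

\paragraph*{Collapsing spacetime.}
We consider a smooth spacetime in which the star has fallen through $R=R_0$. It thus contains the Schwarzschild region $R>R_-$, for some $R_-<R_0$, at all late advanced times. We make one more assumption.

\medskip\noindent
\textbf{(S)} There is a smooth embedded spacelike hypersurface $S\cong\mathbb R^3$ with $K>0$ that coincides, outside a compact set, with the late part of the cylinder $R=R_0$.
\medskip

No matter model is assumed. Condition (S) is close to necessary, since the limit slice found below has $K>0$ and is asymptotic to this cylinder. It follows from a simple criterion.

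\begin{lemma}
Suppose that a spherical spacelike ball with $K>0$ contains the star and is surrounded by Schwarzschild vacuum. Suppose that at its boundary $R<3/2$, $R$ is nondecreasing outward, and $R^2|n^a\nabla_aR|<3\sqrt3/4$. Then \textup{(S)} holds.
\end{lemma}

\emph{Proof.} Inside the horizon, every function $0<R(l)<2$ of proper length defines a spherical spacelike hypersurface. With $Y=R^3$ and $\mathcal C=R^2|n^a\nabla_aR|$,
\begin{equation}
\mathcal C^2=Y'^2/9+2R^3-R^4,\qquad K=(Y''-6R+9)/(3\mathcal C).
\end{equation}
When $K=0$, the quantity $\mathcal C^2$ is the conserved energy of a particle in the potential $2R^3-R^4$. This potential increases to $27/16$ at $R=3/2$. If necessary, raise $Y'$ at the boundary so that $2R_0^3-R_0^4<\mathcal C^2<27/16$. The solution with $K=0$ then turns around between $R_0$ and $3/2$, and crosses $R_0$ with $Y'<0$. So does the solution of $Y''=6R-9+\eta$ for small $\eta>0$. After the crossing, continue it by $R=R_0$. Both corners are convex, so they can be rounded while keeping $Y''>6R-9$. \hfill$\square$

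For example, take marginally bound dust, $R^{3/2}=\rho^{3/2}-\frac32\sqrt{2\mathfrak m(\rho)}\,T$. Let $\mathfrak m$ be the mass function of any smooth nonnegative density of total mass 1 that is positive at the center and supported in $\rho<0.9$. The solution is regular for all $T\le0$ and slightly beyond. On $T=0$ we have $K=\rho^{-2}(\sqrt{2\mathfrak m\rho^3})'>0$, and $\mathcal C^2=2(0.9)^3<27/16$ at $\rho=0.9$.

Near $S$ we use Gaussian coordinates, $g=-d\vartheta^2+\sigma(\vartheta)$. Let $z\ge0$ be proper length along the vacuum cylinder, extended to a smooth function that is negative on the rest of $S$. On the cylinder, $z/\beta_0$ is the Schwarzschild time up to a constant. The trumpet is therefore given near $R_0$ by
\begin{equation}
\label{eq:zeta}
z-z_0-\beta_0\tau=\beta_0\int_{R_1}^R\frac{\beta\,dR}{\bar\alpha\,(2/R-1)} .
\end{equation}
Here $R_1$ is a radius slightly larger than $R_0$. The constant $z_0\geq1$ fixes the origin of $\tau$, and we take it large enough that $\{\tau\ge-1,\,R\ge R_1\}$ is vacuum.

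Solve \eqref{eq:zeta} for $\vartheta=\bar\Theta(\zeta)$, where $\zeta$ is the left side, and let $\mu=\bar\alpha'(R_0)$. Then $\bar\Theta$ and $\bar\alpha$ are analytic functions, with simple zeros, of a variable comparable to $(R_1-R_0)e^{\mu\zeta}$. For $\zeta\le6$ this gives
\begin{equation}
\label{eq:small}
\bar\Theta=O\big((R_1-R_0)e^{\mu\zeta}\big),\qquad
\sqrt{\bar\alpha}=O\big((R_1-R_0)^{1/2}e^{\mu\zeta/2}\big),
\end{equation}
and the same bounds hold for their derivatives.

\subsection{Convergence to the end-state}

We consider smooth initial slices, with smooth lapse $\alpha_0>0$, made of two overlapping pieces:
\begin{itemize}
\item[(a)] a graph $\vartheta=\Theta_0$ over $\{z\le z_0+5\}\subset S$, with $\|\Theta_0\|_{C^5}+\|\sqrt{\alpha_0}\|_{C^4}<\delta$;
\item[(b)] a graph $\tau=\tau_0(X)$ over $\{R\ge R_1\}$, with $\sup R^4\,(|\tau_0|_N+|\alpha_0-\bar\alpha|_N)<\epsilon_0$.
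\end{itemize}
These conditions are open and impose no symmetry. For $R_1$ close to $R_0$ they are satisfied, by \eqref{eq:small}, by the slice and lapse at $t=0$ of the family $\vartheta=\bar\Theta(z-z_0-\beta_0t)$, continued outward as the trumpet.

\begin{theorem}
\label{thm:main}
Assume \textup{(S)}. There are an absolute integer $N$ and a number $\delta>0$ such that the following holds if first $R_1-R_0$ and then $\epsilon_0$ are chosen small enough.
\begin{enumerate}
\item All data satisfying \textup{(a)} and \textup{(b)} generate a smooth 1+log foliation by spacelike slices $\Sigma_t\cong\mathbb R^3$, with $\alpha>0$, for all $t\ge0$.
\item For each $R'>R_0$ and all large $t$, the outer part of $\Sigma_t$ is a graph over $\{R\ge R'\}$. On it, in the coordinates $X^i$ and with bars denoting trumpet values,
\begin{equation}
\label{eq:conv}
|\alpha-\bar\alpha|+|\gamma_{ij}-\bar\gamma_{ij}|+|K_{ij}-\bar K_{ij}|\le\frac{C(R')\,\epsilon_0}{t+R} .
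\end{equation}
\item Over each compact subset of $S$, and so throughout the matter, $\Sigma_t$ converges exponentially in $C^3$ to a spacelike limit slice with mean curvature $K_\infty>0$. This slice is asymptotic to the cylinder $R=R_0$. Along each normal observer there, $\alpha\,e^{2K_\infty t}$ has a positive limit, with $K_\infty$ evaluated at the observer's endpoint.
\end{enumerate}
\end{theorem}

The proof rests on two propositions. No gauge wave can cross $R=R_1$ outward, so the exterior can be solved first.

\begin{proposition}
\label{prop:ext}
There are absolute integers $k\ge10$ and $N$ with the following property. For any $R_1\in(R_0,R_c)$ and small $\epsilon_0$, the data \textup{(b)} generate a future-global smooth solution $t=\tau+\psi$ of \eqref{eq:slicing} in $R\ge R_1$, and
\begin{equation}
|\p\psi|_k+R^{-1/2}|\psi|\le C\epsilon_0/(\tau+R).
\end{equation}
\end{proposition}

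In the interior we write $\Sigma_t$ as a graph $\vartheta=\Theta(t,\cdot)$ over $S$. From now on $\zeta=z-z_0-\beta_0t$.

\begin{proposition}
\label{prop:int}
There are $\delta,\kappa>0$, depending only on $S$ and the metric near it, with the following property. Let the data satisfy \textup{(a)}. Suppose that a smooth solution with these data and with $\alpha>0$ is given on the strip $1\le\zeta\le5$, $t\ge0$, and that $\|\Theta\|_{C^6}+\|\sqrt\alpha\|_{C^5}\le\delta$ there. Then it extends smoothly to $\zeta\le5$, $t\ge0$, with $\alpha>0$, $K\ge\kappa$, and $\Theta$ uniformly small in $C^3$. On compact subsets of $S$, $\Theta$ converges exponentially in $C^3$.
\end{proposition}

Proposition~\ref{prop:ext} is proved in Appendices~\ref{app:lin} and~\ref{app:nonlin}, and Proposition~\ref{prop:int} in Appendix~\ref{app:int}.

\medskip
\emph{Proof of Theorem~\ref{thm:main}.} Take $\delta$ from Proposition~\ref{prop:int}. By \eqref{eq:small}, for $R_1$ close to $R_0$ the trumpet satisfies the strip hypothesis with $\delta/2$. By the implicit function theorem, the solution of Proposition~\ref{prop:ext} satisfies it with $\delta$ once $\epsilon_0$ is small. The exterior and interior solutions agree on the strip. Joining them along $\zeta=3$ proves the first statement.

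Proposition~\ref{prop:ext} gives \eqref{eq:conv} for $R\ge R_1$. On $R'\le R\le R_1$ we have $D<0$, so $-R$ is a time function for gauge waves, by \eqref{eq:A} below. The Cauchy data of $\psi$ on $R=R_1$ are $O(\epsilon_0/\tau)$. For large $\tau$, the local theory therefore extends $\psi$ to $R=R'$ with the same bound and a loss of two derivatives. All characteristics of the interior system move toward decreasing $\zeta$ at a rate at least $\beta_0/2$ (Appendix~\ref{app:int}). By uniqueness, this extension coincides with the interior solution after a finite time. This proves the second statement.

Along normal observers $d\alpha/dt=-2K\alpha$, and $K$ converges exponentially. This gives the asserted behavior of the lapse.

It remains to control the neck. Fix a large $\Lambda$. By \eqref{eq:small} and the decay of $\psi$, a normal observer crossing $\zeta=-\Lambda$ at a late time has $|\vartheta|+\alpha\le Ce^{-\mu\Lambda}$, with $C$ independent of $\Lambda$. This bound persists, because $K\ge\kappa$ and $d\vartheta/dt=O(\alpha)$. These observers move a bounded distance in $z$, so those found at large $z$ crossed late. Interpolating with the $C^2$ bound on $\Theta$, we obtain a number $z_\Lambda$ such that
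\begin{equation}
\label{eq:neck}
\Theta=O(e^{-\mu\Lambda}),\quad \gamma=dz^2+R_0^2d\omega^2+O(e^{-\mu\Lambda/2})\qquad\text{for }z_\Lambda\le z\le z_0+\beta_0t-\Lambda .
\end{equation}
Letting $t\to\infty$ and then $\Lambda\to\infty$ completes the third statement. \hfill$\square$

Every slice thus contains the whole star. The star is joined to an almost stationary exterior by a neck of length $(1+o(1))\beta_0t$.

\subsection{Can any shift keep the matter on the grid?}

A shift condition supplies coordinates $x^i$ on each $\Sigma_t$. We allow any smooth coordinates that map the ball bounded by the horizon $R=2$ onto a bounded domain in $\mathbb R^3$. Let $\frac{4\pi}3r_H^3$ be the coordinate volume of this ball. Let $\frac{4\pi}3r_\star^3$ be that of its part $z\le0$, which contains all the matter. Finally, let $\Xi(t)$ be the largest eigenvalue, over the ball, of the conformal metric $\tilde\gamma_{ij}=(\det\gamma)^{-1/3}\gamma_{ij}$ evolved in the BSSNOK and Z4c formulations.

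\begin{theorem}
\label{thm:shift}
For the foliations of Theorem~\ref{thm:main} and for every shift,
\begin{equation}
\label{eq:shift}
\Xi(t)^{3/4}\,\ln\frac{r_H(t)}{r_\star(t)}\ge(1-o(1))\,\lambda t,\qquad
\lambda=\frac{\beta_0}{R_0}\approx\frac{0.55}{M},
\end{equation}
as $t\to\infty$. The error term does not depend on the shift. The constant $\lambda$ and the exponent $3/4$ are optimal.
\end{theorem}

\emph{Proof.} We use the conformal capacity of the neck, following the classical argument for rings~\cite{Gehring}. Let $h$ rise linearly in $z$ from 0 to 1 across the region \eqref{eq:neck}, and be constant on either side. The integral of $|dh|^3$ is conformally invariant in three dimensions. Hence, with $|\p h|$ the Euclidean norm,
\begin{equation}
\label{eq:cap}
\Xi^{-3/2}\int|\p h|^3d^3x\le\int|dh|_\gamma^3\,dV_\gamma
=\frac{4\pi R_0^2}{(\beta_0t)^2}\big(1+O(e^{-\mu\Lambda/2})+o(1)\big).
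\end{equation}
Let $\mathsf v(s)$ be the coordinate volume of $\{h\le s\}$ and $\mathsf a(s)$ the coordinate area of its boundary. The isoperimetric inequality, H\"older's inequality and the coarea formula give
\begin{equation}
36\pi\,\mathsf v^2\le\mathsf a^3\le\mathsf v'^2\int_{h=s}|\p h|^2 .
\end{equation}
Integrating in $s$ and using Jensen's inequality,
\begin{equation}
\int|\p h|^3d^3x\ge36\pi\int_0^1\Big(\frac{\mathsf v'}{\mathsf v}\Big)^{-2}ds
\ge\frac{36\pi}{\ln^2[\mathsf v(1)/\mathsf v(0)]}\ge\frac{4\pi}{\ln^2(r_H/r_\star)} .
\end{equation}
Compare with \eqref{eq:cap}, let $t\to\infty$, and then let $\Lambda\to\infty$.

For optimality, take spherical data and $0<q\le1$. Choose a radial coordinate with $d\ln r=q\,dl/R$, and let $q$ rise smoothly to 1 near the center. Then $\Xi=q^{-4/3}$ and $\ln(r_H/r_\star)=(1+o(1))q\lambda t$. So \eqref{eq:shift} is an asymptotic equality for every $q$. \hfill$\square$

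The two behaviors reported in~\cite{TBHBR} correspond to the two extremes of \eqref{eq:shift}. If $\Xi\le\Xi_0$ and $r_H$ is bounded, the star shrinks exponentially. Its radius $r_\star$ falls below a small grid spacing $\Delta$ by the time $(1+o(1))\lambda^{-1}\Xi_0^{3/4}\ln(1/\Delta)$. Refinement can therefore delay the loss of matter only logarithmically. If instead $r_H/r_\star$ is bounded, then $\Xi\gtrsim t^{4/3}$. This is consistent with the late failure of the runs that retained the matter. A related obstruction for spherical maximal slices of the vacuum solution was found in~\cite{Reimann}.

\section{Conclusion}
\label{sec:concl}

For the data of Theorem~\ref{thm:main}, the three questions have the following answers. (i)~The slicing is smooth for all time, even without symmetry. Inside the star it halts on a regular limit slice. (ii)~Outside, it converges to the trumpet at least as fast as $1/t$. This is a property of the lapse condition alone, and it requires no loss of resolution. (iii)~No shift keeps both the conformal metric bounded and the star at a fixed size relative to the horizon. The removal of matter seen in~\cite{TBHBR} is therefore not special to the Gamma-driver.

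Three problems remain open here. We have not shown that a given equilibrium star evolves into our set of data. We have not proved global existence for the Gamma-driver equation itself, to which Theorem~\ref{thm:shift} applies whenever its solution stays smooth. Finally, although the slicing has no symmetry, the vacuum region is exactly Schwarzschild, so rotating and radiating collapse are not covered.

\appendix

\section{Linear gauge waves on the trumpet}
\label{app:lin}

In this appendix $\alpha$, $n$ and $\gamma$ refer to the trumpet, and constants may depend on $R_1$. Since $\det g=-1$ in $(\tau,X^i)$, inserting $t=\tau+\psi$ in \eqref{eq:slicing} gives
\begin{equation}
\label{eq:P}
\mathcal P\psi\equiv\p_\mu(A^{\mu\nu}\p_\nu\psi)=-\p_\mu Q^\mu,\qquad
A^{\mu\nu}=\alpha e^{-\alpha/2}\big(\gamma^{\mu\nu}-\tfrac12\alpha\,n^\mu n^\nu\big).
\end{equation}
Here $Q^\mu=O(|\p\psi|^2)$ is a smooth function of $(1/R,\omega,\p\psi)$. We have
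\begin{equation}
\label{eq:A}
(A^{\tau\tau},A^{\tau R},A^{RR})=\tfrac12e^{-\alpha/2}(-1,\ \alpha\beta,\ \alpha^2D).
\end{equation}
Thus $R=R_1$ is a spacelike outflow boundary, and it needs no boundary condition.

Define
\begin{equation}
dv=d\tau+\frac{dR}{\alpha(\sqrt{2\alpha}+\beta)},\qquad dr=\sqrt{\frac2\alpha}\,\frac{dR}{R^2},\qquad \varrho=R\alpha^{3/4}e^{-\alpha/4}.
\end{equation}
Let $\nabla$ and $\Delta$ act on the unit sphere. Then
\begin{equation}
\label{eq:vr}
R^2\alpha^{-1}e^{\alpha/2}\,\mathcal P\psi=\hat\Box\psi+2(\ln\varrho)_r(\psi_v+V\psi_r),
\end{equation}
where $\hat\Box=2\p_v\p_r+\p_rV\p_r+\Delta$ is the wave operator of $-Vdv^2+2\,dv\,dr+d\omega^2$.

For $R>R_c$ put $dx=dr/V$, with $x=0$ at the maximum of $V$, and $s=v-x$. Primes denote $d/dx$. For $\phi=\varrho\psi$, the equation $\mathcal P\psi=F$ becomes
\begin{equation}
\label{eq:RW}
\phi_{ss}-\phi_{xx}+U\phi=\mathcal F,\qquad U=V(w-\Delta),\quad w=\frac{(V\varrho_r)_r}{\varrho},\quad \mathcal F=-\frac{\sqrt\alpha R^4V}{\varrho}F .
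\end{equation}
The function $\varrho$ is increasing. As $x\to-\infty$, $V$ decays exponentially and $w\to V_r\varrho_r/\varrho>0$. As $x\to+\infty$,
\begin{equation}
\frac{dR}{dx}=\sqrt2\Big(1-\frac3{2R}\Big)+O(R^{-2}),\quad
\frac{d\varrho}{dR}=e^{-1/4}+O(R^{-2}),\quad V\sim\frac2{R^2},\quad w\sim\frac3{2R},
\end{equation}
and these expansions can be differentiated.

Let $u=s-|x|$, continued as $u=v$ for $R\le R_c$. Then $R+\ang u\simeq R+\tau$ for $\tau\ge0$. Let $\bar\p_i=\p_i+2^{-1/2}\omega_i\p_\tau$, and set
\begin{equation}
[\psi]_k=\sup\big(R\ang u|\p\psi|_k+R^2|\bar\p\psi|_k+R^{1/2}\ang u|\psi|\big).
\end{equation}

\begin{proposition}
\label{prop:lin}
There is an absolute integer $m_0$ such that the following holds for every $k$. If $F$ is smooth, supported in $\tau\ge1$, and satisfies $|F|_{k+m_0}\le R^{-21/8}\ang u^{-9/8}$, then the retarded solution of $\mathcal P\psi=F$ obeys $[\psi]_k\le C_k$.
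\end{proposition}

We first treat the region near and inside the gauge horizon. Write $e_{ab}(\tau)=\int_{R_a\le R\le R_b}|\p\psi|_m^2\,d^3X$.

\begin{lemma}
\label{lem:red}
For each $m$ there are radii $R_c<R_2<R_3$ such that solutions of $\mathcal P\psi=0$ satisfy
\begin{equation}
\label{eq:red}
e_{12}(\tau)\lesssim e^{-(\tau-\tau_1)/C}e_{13}(\tau_1)+\int_{\tau_1}^\tau e^{-(\tau-\tau')/C}e_{23}(\tau')\,d\tau' .
\end{equation}
The same holds for solutions of \eqref{eq:P} if $m=2k$ and $|\p\psi|_k$ is small.
\end{lemma}

\emph{Proof.} Let $\varphi=\p_r^jZ^I\psi$ have order $i=j+|I|\le m$. By \eqref{eq:vr},
\begin{equation}
\label{eq:comm}
\hat\Box\varphi=-jV_r\varphi_r-2(\ln\varrho)_r(\varphi_v+V\varphi_r)+O(|\p\psi|_{i-1}),
\end{equation}
where the last term is absent for $i=0$. On $[R_1,R_c]$ we have $V\le0<V_r$. Choose $b>0$ with $b|V|\le1/2$ there. The field $Y=e^{\Lambda r}(b\p_v-\p_r)$ is then future timelike. Its energy current has divergence $Y\varphi\,\hat\Box\varphi$ plus
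\begin{equation}
e^{\Lambda r}\Big[\tfrac12V_r\varphi_r^2+\Lambda\big(-\tfrac12V\varphi_r^2+bV\varphi_r\varphi_v+b\varphi_v^2+\tfrac12|\nabla\varphi|^2\big)\Big].
\end{equation}
The coefficient of $\Lambda$ is at least $\frac14|V|\varphi_r^2+\frac b2\varphi_v^2+\frac12|\nabla\varphi|^2$. The explicit terms in \eqref{eq:comm} add $jV_r\varphi_r^2+O(|\varphi_r\varphi_v|+\varphi_v^2+|V|\varphi_r^2)$ to the square bracket. For large $\Lambda$ the total is positive definite on $[R_1,R_c]$, and hence on some $[R_1,R_2]$.

Cut $Y$ off between $R_2$ and $R_3$. Sum over $\varphi$ with weights that decrease rapidly in $i$, which absorbs the last term of \eqref{eq:comm}. The flux through $R_1$ has the good sign. The resulting energy $e$ satisfies $e_{12}\lesssim e\lesssim e_{13}$ and $de/d\tau+e/C\lesssim e_{23}$, which gives \eqref{eq:red}.

For \eqref{eq:P}, include the quasilinear terms in the metric, which changes by $O(|\p\psi|_1)$ in $C^1$. The remaining terms are $O(|\p\psi|_k|\p\psi|_{2k})$. Both are absorbed by strict positivity. \hfill$\square$

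\medskip
\emph{Proof of Proposition~\ref{prop:lin}.} Split $F$ into smooth pieces supported in $|u-j|\le u_0$, where $j\in\mathbb Z$ and $u_0$ is fixed. We have $\sum_j\ang j^{-9/8}<\infty$ and $\sum_j\ang j^{-9/8}\ang{u-j}^{-1}\lesssim\ang u^{-1}$. By time translation, it therefore suffices to prove $[\psi]_k\lesssim1$ when $F$ is supported in $|u|\le u_0$ and $|F|_{k+m_0}\le R^{-21/8}$. Then $\psi=0$ for $u\le-u_0$.

Let $L_\pm=\p_s\pm\p_x$. Let $L=\p_x+\mathrm{sgn}(x)\p_s$ be the derivative along the cones of constant $u$. On these cones define
\begin{equation}
E_0(u)=\int\varrho^2\big[(L\psi)^2+V|\nabla\psi|^2\big]dx\,d\omega,\qquad
E_p(u)=E_0(u)+\int V^{-p/2}(L\phi)^2dx\,d\omega,\quad p=1,2 .
\end{equation}
A superscript $(m)$ denotes the sum over $Z^I\psi$ with $|I|\le m$.

\paragraph*{Step 1: finite retarded times.}
For a weight $y(x)$, and with $U\phi^2$ standing for $V(|\nabla\phi|^2+w\phi^2)$, integration over the sphere gives
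\begin{equation}
\label{eq:rp}
L_-[y(L_+\phi)^2]+L_+[yU\phi^2]+y'(L_+\phi)^2-(yU)'\phi^2=2y\mathcal FL_+\phi .
\end{equation}
We use this for $x>0$, and its mirror image for $x<0$. We take $y=V^{-p/2}$ for $|x|\ge1$ and $y=0$ near the origin. We integrate between two cones, up to a large value of $s+|x|$. The flux $yU\phi^2$ through that last boundary is nonnegative, since $w>0$ near both ends.

For $p=2$ both bulk terms are nonnegative at large positive $x$. Moreover
\[
\int V^{-1}\mathcal F^2dx\simeq\int R^4F^2dR\lesssim1 .
\]
For bounded $R$ and $u$ the local theory controls $\psi$. Gronwall's inequality then bounds $\int V^{-1}(L\phi)^2$, and hence $\phi$ in $L^2(S^2)$, on finite intervals of $u$. After commuting with $Z$ we get $E_2^{(k+m_0-2)}\lesssim1$ for $u\le u_0$. We also get that $\psi\to0$ as $x\to\infty$ on every cone.

Now $\varrho\simeq\ang x$ for $x>0$ and $\varrho\simeq1$ for $x<0$. Hardy's inequality therefore gives
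\begin{equation}
\label{eq:hardy}
E_0\simeq\int\big[(L\phi)^2+V|\nabla\phi|^2+\ang x^{-2}\phi^2\big]dx\,d\omega .
\end{equation}
By Hardy's inequality again, the last term may be restricted to $|x|\le1$. For $u\ge u_0$ the source vanishes, and $E_0$ is nonincreasing by energy conservation.

\paragraph*{Step 2: integrated decay.}
We claim that for $u_1\ge u_0$
\begin{equation}
\label{eq:mor}
\int_{u\ge u_1}\big[\ang x^{-2}\phi_x^2+\ang x^{-4}\phi^2\big]ds\,dx\,d\omega\lesssim E_0(u_1).
\end{equation}
It suffices to bound the integral over all $(s,x)$ by the conserved energy
\[
E=\int\varrho^2(\psi_s^2+\psi_x^2+V|\nabla\psi|^2)\,dx\,d\omega
\]
for free solutions with compactly supported data. Indeed, on $s=s_1$ keep the data of $\psi$ for $|x|\le s_1-u_1$. Outside this interval use the values of $\psi$ on the cone $u_1$, with $\psi_s=0$. These data have $E=E_0(u_1)$ and are limits in energy of smooth compactly supported data. They reproduce $\psi$ in $\{u\ge u_1,\,s\le s_1\}$, and $s_1$ is arbitrary.

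Consider one multipole $\ell$, with potential $U_\ell=V[w+\ell(\ell+1)]$. Multiply \eqref{eq:RW} by $f\phi_x+\frac12f'\phi$, where $f=\arctan x$. The boundary terms are $O(E)$ by Hardy's inequality. Over any time interval we get
\begin{equation}
\label{eq:B}
\int B_\ell(\phi)\,ds\lesssim E,\qquad
B_\ell(\phi)=\int\big(f'\phi_x^2-\tfrac14f'''\phi^2-\tfrac12fU_\ell'\phi^2\big)dx .
\end{equation}
By Lemma~\ref{lem:V}, $-fV'>0$ for $x\ne0$. The term $-f(Vw)'$ is positive and $O(x^{-4})$ near $+\infty$, and exponentially small near $-\infty$. Finally $\frac14f'''\sim\frac32x^{-4}$, which is dominated at both ends by means of
\[
\int_a^\infty x^{-2}\phi_x^2\,dx\ge\frac94\int_a^\infty x^{-4}\phi^2dx-\frac32a^{-3}\phi(a)^2 .
\]
Hence there are a compact interval $J$ and constants, all independent of $\ell$, such that
\begin{equation}
\label{eq:garding}
B_\ell(\phi)+C\int_J\phi^2dx\simeq\|\phi\|_\ell^2\equiv\int\big[\ang x^{-2}\phi_x^2+\ang x^{-4}\phi^2+\ell(\ell+1)|fV'|\phi^2\big]dx .
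\end{equation}

For low multipoles we need a second identity. Solve the Volterra problem $(\varrho^2\psi_\ell')'=\ell(\ell+1)V\varrho^2\psi_\ell$, with $\psi_\ell\to1$ at $-\infty$. Its solution is nondecreasing. So $h_\ell=\varrho\psi_\ell$ satisfies $h_\ell''=U_\ell h_\ell$, $h_\ell\ge\varrho$ and $h_\ell'>0$. For $\Phi=\phi/h_\ell$ we find
\begin{equation}
\p_s(\Phi_s\Phi_x)-\tfrac12\p_x(\Phi_s^2+\Phi_x^2)=2(h_\ell'/h_\ell)\,\Phi_x^2 .
\end{equation}
The ratio $h_\ell'/h_\ell$ is exponentially small at $-\infty$, and it is bounded because it solves a Riccati equation with bounded potential. Thus $h_\ell'/h_\ell^2\le C_\ell\ang x^{-1}$, and the boundary terms are at most $C_\ell E$. For every $j$ we conclude that
\begin{equation}
\label{eq:low}
\int\!\!\int_{-j}^j\Phi_x^2\,dx\,ds\le C_{\ell,j}E .
\end{equation}

The claim follows from \eqref{eq:B} and \eqref{eq:low} once we find $j$ such that, for all $\ell$ and $\phi$,
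\begin{equation}
B_\ell(\phi)+j\,\mathbf 1_{\ell\le j}\int_{-j}^j\big[(\phi/h_\ell)_x\big]^2dx\ge j^{-1}\|\phi\|_\ell^2 .
\end{equation}
Suppose there is none, and take counterexamples $(\ell_j,\phi_j)$ of norm one. By \eqref{eq:garding}, a subsequence converges locally uniformly to some $\phi\ne0$. The last term in the norm then forces $\ell_j$ to be bounded, so we may assume $\ell_j=\ell$. The limit is a multiple of $h_\ell$ and has finite norm. By \eqref{eq:garding} and weak lower semicontinuity, $B_\ell(\phi)\le0$.

For $\ell\ge1$ this is impossible, since $|V'|h_\ell^2\gtrsim1/x$ at large $x$ makes the norm infinite. For $\ell=0$ we have $h_0=\varrho$, and integration by parts gives
\begin{equation}
B_0(\varrho)=\Big[\tfrac12f(\varrho'^2-U_0\varrho^2)+\tfrac12f'\varrho\varrho'-\tfrac14f''\varrho^2\Big]_{-\infty}^{\infty}=\frac\pi4\varrho'(\infty)^2>0 .
\end{equation}
This is again a contradiction, so \eqref{eq:mor} holds.

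\paragraph*{Step 3: decay of the energy.}
Return to \eqref{eq:rp}, now for $u\ge u_0$. For large $|x|$ its bulk controls $(L\phi)^2+V|\nabla\phi|^2$ if $p=1$. It controls $V^{-1/2}(L\phi)^2$ if $p=2$, when the angular term vanishes. The term containing $w$ has the good sign near $+\infty$ and is exponentially small near $-\infty$. All errors are therefore bounded by \eqref{eq:mor}, applied to $\phi$ and $Z\phi$. With \eqref{eq:hardy} this gives
\begin{equation}
E_p^{(m)}(u_2)+\int_{u_1}^{u_2}E_{p-1}^{(m)}du\lesssim E_p^{(m+1)}(u_1),\qquad p=1,2 .
\end{equation}
For large $u$, the case $p=2$ provides $u_1\in[u/4,u/2]$ with $E_1^{(m+1)}(u_1)\lesssim1/u$. The case $p=1$ and the monotonicity of $E_0$ then give
\begin{equation}
\label{eq:decay}
\ang u^2E_0^{(m)}(u)+E_2^{(m)}(u)\lesssim1,\qquad m\le k+m_0-4 .
\end{equation}

\paragraph*{Step 4: pointwise bounds.}
For $x\ge0$ we now obtain, with a fixed loss of derivatives,
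\begin{equation}
\label{eq:point}
|Z^I\phi|\lesssim\min(1,R^{1/2}\ang u^{-1}),\qquad
|L_+Z^I\phi|\lesssim(R+\ang u)^{-1},\qquad
|L_-Z^I\phi|\lesssim\ang u^{-1}.
\end{equation}
The first bound follows from \eqref{eq:decay} by integrating $L_+\phi$ along the cone and using Sobolev's inequality on the sphere. The second follows from Sobolev's inequality on unit segments of the cone, since $L_+^2\phi=2L_+\phi_s+U\phi-\mathcal F$. For the third, integrate $L_+L_-\phi=\mathcal F-U\phi$ from $x=0$, where $L_-=2\p_s-L_+$. Mirror images of the first two arguments give \eqref{eq:point} for $x<0$, $R\ge R_2$.

Higher derivatives in $x$ obey the same bounds, by
\[
\p_xL_\pm\phi=\pm(L_\pm\phi_s+U\phi-\mathcal F).
\]
This identity preserves the total order, so the loss does not grow with $k$. Since $L_+=\p_\tau+\sqrt2\,\p_R+O(1/R)\p$, we have the required bounds for $R\ge R_2$. Lemma~\ref{lem:red} and Sobolev's inequality give $|\p\psi|_k\lesssim\ang u^{-1}$ for $R\le R_2$. Integration in $R$ bounds $\psi$ there. \hfill$\square$

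\section{The nonlinear exterior problem}
\label{app:nonlin}

We prove Proposition~\ref{prop:ext} with $k=12m_0+14$ and $N=2k+4$. The local theory gives a solution up to $\tau=3$, with $|\psi|_{2k+2}\lesssim\epsilon_0R^{-4}$. This spatial falloff persists on finite time intervals, so $[\psi]_k$ depends continuously on the final time. Assume that
\begin{equation}
\label{eq:boot}
[\psi]_k\le\epsilon\equiv C_0\epsilon_0\qquad\text{on }1\le\tau\le T,\quad T\ge3 .
\end{equation}
It suffices to improve $\epsilon$ to $\epsilon/2$ for large $C_0$ and small $\epsilon_0$.

\paragraph*{Highest derivatives.}
Let $\mathcal E(\tau)=\int|\p\psi|_{2k}^2\,d^3X$ and $\eta=\epsilon/\tau$. By \eqref{eq:boot}, $|\p\psi|_k\lesssim\eta$. For $\varphi=Z^I\psi$ with $|I|\le2k$,
\begin{equation}
\p_\mu(\tilde A^{\mu\nu}\p_\nu\varphi)=O(\eta|\p\psi|_{2k}),\qquad |\tilde A-A|_1\lesssim\eta,
\end{equation}
because at most one factor in each product has order above $k$. The current
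\[
j^\mu=\tilde A^{\mu\nu}\p_\nu\varphi\,\varphi_\tau-\tfrac12\delta^\mu_\tau\,\tilde A(\p\varphi,\p\varphi)
\]
has divergence $O(\eta|\p\psi|_{2k}^2)$. Its density $e=-j^\tau$ is comparable to $|\p\varphi|^2$ for $R\ge R_2$. It is at least $-C\eta|\p\varphi|^2$ for $R\ge R_c-\eta$.

Let $\chi$ be a smooth nondecreasing function of $(R-R_c)/\eta$ that rises from 0 at $-1$ to 1 at $0$. Then
\begin{equation}
\frac d{d\tau}\int\chi e\,d^3X=\int\big(\chi_\tau e-\chi_Rj^R-\chi\,\p_\mu j^\mu\big)d^3X .
\end{equation}
In the transition layer $-C/\tau\le\chi_\tau\le0$ and $0\le\chi_R\le C/\eta$. There \eqref{eq:A} also gives
\[
j^R=A^{\tau R}\varphi_\tau^2+O(\eta|\varphi_\tau||\p\varphi|)\ge-C\eta^2|\p\varphi|^2 .
\]
So the right side is at most $C\eta\mathcal E$.

For $R\ge R_2$ we can solve \eqref{eq:P} for $\p_R^2\psi$. Hence $|\p\psi|_{2k}\lesssim\sum_{|I|\le2k}|\p Z^I\psi|$ there. With $\mathcal E^*(\tau)=\sup_{[1,\tau]}\mathcal E$, we obtain
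\begin{equation}
\int_{R\ge R_2}|\p\psi|_{2k}^2\,d^3X\lesssim\mathcal E(1)+\epsilon\,\mathcal E^*(\tau)+\int_1^\tau\eta\,\mathcal E^*d\tau' .
\end{equation}
Lemma~\ref{lem:red} extends this bound to $R\ge R_1$. Gronwall's inequality gives $\mathcal E\lesssim\epsilon^2\tau^{C\epsilon}\le\epsilon^2\tau$. By Sobolev's inequality on unit shells,
\begin{equation}
\label{eq:top}
|\p\psi|_{2k-2}\lesssim\epsilon\,\tau^{1/2}/R .
\end{equation}

\paragraph*{The null condition.}
Evaluate the current $J^\mu=\alpha e^{-\alpha/2}\nabla^\mu t$ at $R=\infty$ for $dt=d\tau+\nu\xi$, where $\xi=(1,-\omega/\sqrt2)$ is null for $A$. Then $\alpha^{-2}=1+2\nu+\nu^2/2$, so $\alpha=1-\nu+\frac54\nu^2+O(\nu^3)$. It follows that
\begin{equation}
\xi_\mu J^\mu=-\alpha e^{-\alpha/2}(1+\nu/2)=-e^{-1/2}+O(\nu^3).
\end{equation}
The absence of a term in $\nu^2$ is the null condition. It corresponds to Alcubierre's observation~\cite{Alc} that 1+log slicing with coefficient 2 satisfies his shock-avoiding condition at $\alpha=1$.

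Substitute $\p_i=\xi_i\p_\tau+\bar\p_i$ in the quadratic part of $\p_\mu Q^\mu$. The coefficient of $\psi_\tau\psi_{\tau\tau}$ then vanishes at infinity. Cubic terms contain a factor $|\p\psi|_k\lesssim1/R$. With $m=k+m_0+1$ we therefore have
\begin{equation}
\label{eq:Q}
|\p_\mu Q^\mu|_{m-1}\lesssim|\p\psi|_m\big(|\bar\p\psi|_m+R^{-1}|\p\psi|_m\big).
\end{equation}

\paragraph*{Closing the argument.}
Let $\mathsf t=R+\ang u$. By \eqref{eq:boot},
\[
|\p\psi|_k\le\frac{\epsilon}{R\ang u},\qquad |\bar\p\psi|_k+R^{-1}|\p\psi|_k\lesssim\frac{\epsilon}{R\,\mathsf t} .
\]
By \eqref{eq:top}, the same bounds hold at order $2k-2$ with an extra factor $\mathsf t^{3/2}$. Interpolate on the cells $[\tau,\tau+1]\times[R,R+1]\times S^2$. Since $(m-k)/(k-2)=1/12$, the bounds hold at order $m$ with an extra factor $\mathsf t^{1/8}$. Then \eqref{eq:Q} gives
\begin{equation}
|\p_\mu Q^\mu|_{k+m_0}\lesssim\epsilon^2R^{-2}\ang u^{-1}\mathsf t^{-3/4}\le\epsilon^2R^{-21/8}\ang u^{-9/8}.
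\end{equation}
Multiply $\psi$ by a cutoff that rises from 0 at $\tau=1$ to 1 at $\tau=2$. This adds a source $O(\epsilon_0R^{-4})$ in a region where $\ang u\simeq R$, which is admissible in Proposition~\ref{prop:lin}. Extend the source smoothly past $T$ with the same bounds. By causality this does not affect earlier times. Proposition~\ref{prop:lin} now gives $[\psi]_k\le C(\epsilon_0+\epsilon^2)\le\epsilon/2$. The solution is therefore global, and Proposition~\ref{prop:ext} follows from $R\ang u\gtrsim\tau+R$. \hfill$\square$

\section{The region of collapsed lapse}
\label{app:int}

Here we prove Proposition~\ref{prop:int}. We use the variable $c=\sqrt{2\alpha}$, in analogy with the use of the sound speed for a gas near vacuum~\cite{Makino}. Let $\nabla$ now be the connection of $S$, and set
\[
p=d\Theta,\quad p^i=\sigma^{ij}p_j,\quad W=(1-p^ip_i)^{-1/2},\quad \gamma^{ij}=\sigma^{ij}+W^2p^ip^j .
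\]
Then $\alpha=W\p_t\Theta$. The derivative along $\alpha n$ is $\mathcal D=\p_t+b^j\nabla_j$, with $b^j=\frac12c^2Wp^j$. The 1+log condition becomes
\begin{equation}
\label{eq:sys}
\mathcal Dc=-cK,\qquad \mathcal Dp_i=\frac cW\nabla_ic+c^2l_i,\qquad \p_t\Theta=\frac{c^2}{2W},\qquad K=K_*-W\gamma^{ij}\nabla_ip_j .
\end{equation}
The second equation is the gradient of the third, with $\nabla_ip_j$ replaced by $\nabla_jp_i$. The coefficients $l_i$ and $K_*$ are smooth functions of position, $\Theta$ and $p$. They are uniformly controlled, because $S$ is homogeneous outside a compact set. At $\Theta=p=0$, $K_*$ is the mean curvature of $S$, whose minimum we call $2\kappa$.

The system for $\mathbf q=(c,p,\Theta)$ has the symmetrizer $\mathrm{diag}(1,W^2\gamma^{ij},1)$, also where $c=0$. Its characteristic speeds are $O(c)$.

\paragraph*{Reduction to a Cauchy problem.}
Let $\chi(\zeta)$ equal 1 for $\zeta\le3$ and 0 for $\zeta\ge4$, and let $\mathbf q^\circ$ be the solution given on the strip. Then $\chi\mathbf q^\circ$ solves \eqref{eq:sys} for $\zeta\ge1$, up to a known source. This source is supported in $3\le\zeta\le4$ and is $O(\delta)$ in $C^4$. We solve \eqref{eq:sys} on all of $S$ with this source and with the compactly supported data $\chi\mathbf q(0)$.

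Cover $S$ by the cells $S_0=\{z<1\}$ and $S_j=\{|z-j|<1\}$, $j\ge1$. Fix $\delta_1$ so small that the bound
\begin{equation}
\label{eq:boot2}
\sup_j\|\mathbf q(t)\|_{H^4(S_j)}\le\delta_1
\end{equation}
keeps $(\Theta,p)$ well inside the domain of the coefficients, implies $K\ge\kappa$, and makes all speeds in $z$ at most $\beta_0/2$. Assume \eqref{eq:boot2} up to some time. All characteristics then move toward decreasing $\zeta$. By uniqueness, $\mathbf q=\chi\mathbf q^\circ$ for $\zeta\ge1$.

\paragraph*{Global bound.}
Put $t_j=\max\{0,(j-z_0)/\beta_0\}$. On $S_j$, the solution vanishes for $0\le t\le t_j-C$ and the source vanishes for $t\ge t_j+C$. An integral curve of $\mathcal D$ that reaches $S_j$ at time $t$ has spent a time at least $\frac12(t-t_j)-C$ in $\zeta\le3$. It started there with $c=O(\delta)$. The first equation of \eqref{eq:sys} therefore gives $|c|\lesssim\delta e^{-\kappa(t-t_j)/2}$. Interpolation with \eqref{eq:boot2} yields
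\begin{equation}
\label{eq:c}
\|c\|_{H^3(S_j)}\lesssim\delta^{1/4}e^{-\kappa(t-t_j)/8}.
\end{equation}

Let $\mathcal E_j$ be the symmetrized $H^4$ energy of $\mathbf q$, localized to $S_j$ by a partition of unity. Differentiate the system up to four times and integrate the principal terms by parts. Apart from the source, every term in $d\mathcal E_j/dt$ then has a coefficient containing $c$ or one of its derivatives.

Only one term has no factor $\nabla^ic$ with $i\le3$. It is $-2K|\nabla^4c|^2$, which is nonpositive. All the others are $O(\|c\|_{H^3(S_j)})$, by \eqref{eq:boot2} and the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$. The source contributes $O(\delta)$ during a bounded time. Integrating \eqref{eq:c}, we find $\mathcal E_j\lesssim\delta^{1/4}$ uniformly in $j$ and $t$. For small $\delta$ this improves \eqref{eq:boot2}. The solution is therefore global and smooth.

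\paragraph*{Recovery of the slicing.}
In $\zeta\le3$ the system implies
\[
\p_t(p-d\Theta)=-\iota_b\,dp,\qquad\text{and hence}\qquad(\p_t+\mathcal L_b)\,dp=0 .
\]
Followed backward, the integral curves of $\mathcal D$ and of $\p_t$ reach either $t=0$ or the strip $1\le\zeta\le3$. There $p=d\Theta$ and $c>0$. It follows first that $dp=0$, and then that $p=d\Theta$, throughout $\zeta\le3$. Also $c>0$, so $\p_t\Theta>0$ and the graphs form a 1+log foliation.

Finally, since $p=d\Theta$, \eqref{eq:boot2} bounds $\Theta$ in $H^5$ on each cell. There $\p_t\Theta=c^2/(2W)$ decays exponentially. Interpolation gives exponential convergence in $C^3$. \hfill$\square$

\end{document}
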